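# A short proof that the strong topological Rokhlin property passes to finite-index overgroups, and the converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finite-index subgroup of a finitely generated group $G$. Luo and Xu proved that if $H$ has a generic action on the Cantor space, then so does $G$. We give a proof of about a page, starting from the definitions. It rests on one formula that lifts conjugations from $H$ to $G$. The same formula gives the converse, which Xu left open. Hence the strong topological Rokhlin property is a commensurability invariant of finitely generated groups.

## 1. Introduction

For a countable group $G$ and a Cantor space $X$, let
$$\operatorname{Act}_G(X)=\operatorname{Hom}(G,\operatorname{Homeo}(X))$$
be the Polish space of actions of $G$ on $X$. Write $[\beta]=\{u\beta u^{-1}:u\in\operatorname{Homeo}(X)\}$ for the conjugacy class of an action $\beta$, and call $\beta$ *generic* if $[\beta]$ is comeager. The group $G$ has the *strong topological Rokhlin property* (STRP) if it has a generic action.

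We reprove the finite-index ascent theorem, the main theorem of [L].

**Theorem A** (Luo [L, Theorem 2.3]; Xu [X, Theorem 7.3]). *Let $G$ be a finitely generated group and let $H\le G$ have finite index. If $H$ has STRP, then $G$ has STRP. More precisely, the action induced from a generic action of $H$ is a generic action of $G$.*

Our proof also yields the converse.

**Theorem B.** *Let $G$ be a finitely generated group and let $H\le G$ have finite index. If $G$ has STRP, then $H$ has STRP.*

### Previous work

Kechris and Rosendal [KR] proved STRP for $\mathbb Z$, Kwiatkowska [Kw] for free groups of finite rank, and Doucha [D] for free products of finitely many finite or cyclic groups. Hochman [H] showed that it fails for $\mathbb Z^d$ when $d\ge2$.

Doucha asked whether STRP is preserved by commensurability and by virtual isomorphism [D, Question 7.2]. Luo and Xu independently proved ascent in August 2026. Xu's introduction records the downward direction, Theorem B, as open.

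Luo's paper contains two proofs of Theorem A.

1. The proof in the body is symbolic. It starts from Doucha's characterization of STRP by density of projectively isolated subshifts and recasts it in terms of finite pattern systems. It then constructs and analyses a three-layer subshift of finite type.

2. A simpler, direct proof, produced by ChatGPT, is reproduced in [L, Appendix A]. It also identifies the generic action as an induced action. For every clopen partition $\mathcal Q$ indexed by $G/H$, it considers the open set $U_{\mathcal Q}$ of actions that permute $\mathcal Q$ as $G$ permutes $G/H$. Its main step constructs a homeomorphism
$$U_{\mathcal Q}\cong \operatorname{Act}_H(Q_H)\times\operatorname{Homeo}(Q_H)^{[G:H]-1}.$$

The second is the simplest earlier proof I know, and I compare with it below. I have seen only the statement of Xu's theorem, not its proof.

### What is new

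From the direct proof we keep the induced action, one of the open sets $U_{\mathcal Q}$, and restriction to the piece preserved by $H$. We remove its main step, the product decomposition.

The point is that the open set need not be parametrized. It suffices to approximate its members by conjugates of one fixed action. Conjugates are automatically actions, so there are no relations to check. They also lie automatically in the class that we want to prove comeager.

| Task | Direct proof in [L, Appendix A] | This paper |
|---|---|---|
| Transfer comeagerness from $H$ to $G$ | Build the product decomposition from a cocycle; check the action law, both inverse identities, and continuity both ways | Identity (2) below |
| Show that the resulting actions are conjugate | A second construction and calculation | The same identity |
| Pass to the whole space | Prove that $\bigcup_{\mathcal Q}U_{\mathcal Q}$ is dense and combine all the $\mathcal Q$ | The usual zero–one law, which does not involve $H$ |

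The proof of Theorem A uses no symbolic dynamics and no earlier result about STRP. We include the short proof of the zero–one law. Theorem B is, to my knowledge, new. The other results of [L] are not treated here.

## 2. Standard preliminaries

Nonempty clopen subsets, finite products and finite disjoint unions of Cantor spaces are Cantor spaces. A Cantor space has countably many clopen subsets.

The topology of $\operatorname{Act}_G(X)$, which comes from uniform convergence in $\operatorname{Homeo}(X)$, is generated by the sets
$$\{\beta:\beta(g)A=B\},\qquad g\in G,\quad A,B\subseteq X\text{ clopen};$$
see [DMT, §2.1]. Thus $\beta_n\to\beta$ if and only if, for every $g$ and every clopen $A$, we have $\beta_n(g)A=\beta(g)A$ for all large $n$.

The next lemma and its proof are well known; see [H, Proposition 1.2] and [DMT, §2.1].

**Lemma (zero–one law).** *Let $G$ be any countable group. A conjugacy class that is comeager in some nonempty open subset of $\operatorname{Act}_G(X)$ is comeager. Moreover, some conjugacy class is dense.*

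*Proof.* Let $V,W$ be nonempty open sets, and pick $\alpha\in V$ and $\beta\in W$. Shrinking $V$, assume that it is defined by finitely many conditions $\delta(g_i)A_i=B_i$ on an action $\delta$. Choose a homeomorphism $u:X\times X\to X$ with $u(P\times X)=P$ for each atom $P$ of the Boolean algebra generated by the $A_i$ and $B_i$. Then $u(\alpha\times\beta)u^{-1}\in V$. By symmetry, $W$ also contains a copy of $\alpha\times\beta$.

So the union $V^*$ of the conjugates of any nonempty open set $V$ is open and dense. Countably many of these conjugates cover $V^*$. Hence a class comeager in $V$ is comeager in $V^*$, and so in the whole space.

Finally, let $V$ range over a countable basis. By Baire's theorem some action lies in every $V^*$, and its class is dense. ∎

## 3. Proof of Theorem A

Let $\alpha$ be an action of $H$ on a Cantor space $C$. We assume that it is generic only in Step 3. Fix a set $T\ni 1$ of representatives of the left cosets of $H$.

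**Step 1: a neighbourhood of the induced action.** Let $\gamma$ be the induced action, that is, the action of $G$ by left multiplication on
$$X=(G\times C)\big/\big((gh,x)\sim(g,\alpha(h)x)\big).$$
Identify $C$ with the image of $\{1\}\times C$. Then $\gamma(h)|_C=\alpha(h)$ for $h\in H$. The space $X$ is the disjoint union of the finitely many clopen *pieces* $\gamma(t)C$, $t\in T$, which $\gamma$ permutes. In particular, $X$ is a Cantor space. Put
$$U=\{\beta\in\operatorname{Act}_G(X):\ \beta(g)P=\gamma(g)P\text{ for every }g\in G\text{ and every piece }P\}.$$
It is enough to impose this condition for $g$ in a finite generating set, so $U$ is an open neighbourhood of $\gamma$. Restriction gives a continuous map
$$r:U\to\operatorname{Act}_H(C),\qquad r(\beta)(h)=\beta(h)|_C.$$

**Step 2: lifting conjugations.** Given $\beta\in U$ and $f\in\operatorname{Homeo}(C)$, define $F:X\to X$ by
$$F(\gamma(t)x)=\beta(t)f(x)\qquad(t\in T,\ x\in C).\tag{1}$$
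Then $F$ maps each piece homeomorphically onto itself, and $F|_C=f$. Hence the conjugate $\beta_f:=F\gamma F^{-1}$ lies in $U$, and $r(\beta_f)=f\alpha f^{-1}$.

For $g\in G$ and $t\in T$, write $gt=sh$ with $s\in T$ and $h\in H$. For $x\in C$, formula (1) gives
$$\beta_f(g)\,\beta(t)x=F\big(\gamma(gt)f^{-1}x\big)=\beta(s)\,f\alpha(h)f^{-1}x.\tag{2}$$
On the other hand,
$$\beta(g)\,\beta(t)x=\beta(s)\,r(\beta)(h)\,x.$$
Every clopen subset of $X$ is a finite union of sets $\beta(t)B$ with $B\subseteq C$ clopen. Comparing the last two displays on such sets gives:

* **(a)** if $f\alpha f^{-1}=r(\beta)$, then $\beta_f=\beta$;
* **(b)** if $f_n\alpha f_n^{-1}\to r(\beta)$, then $\beta_{f_n}\to\beta$.

Now let $D\subseteq[\alpha]$ be dense in $\operatorname{Act}_H(C)$. Then
$$r^{-1}(D)\text{ is contained in }[\gamma]\text{ and is dense in }U.\tag{3}$$
The containment follows from (a). For density, take $\beta\in U$ and choose $f_n\alpha f_n^{-1}\in D$ converging to $r(\beta)$. The actions $\beta_{f_n}$ lie in $r^{-1}(D)$, and they converge to $\beta$ by (b).

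**Step 3: conclusion.** If $\alpha$ is generic, then $[\alpha]$ contains a dense $G_\delta$ subset $D$ of $\operatorname{Act}_H(C)$. By (3) and the continuity of $r$, the class $[\gamma]$ contains the dense $G_\delta$ subset $r^{-1}(D)$ of $U$. By the zero–one law, $\gamma$ is generic. ∎

## 4. Proof of Theorem B

By the Lemma, choose $\alpha\in\operatorname{Act}_H(C)$ with a dense conjugacy class. Form $X$, $U$ and $r$ as in Step 1.

If $W\subseteq\operatorname{Act}_H(C)$ is open and dense, then $W\cap[\alpha]$ is dense. By (3) and continuity, $r^{-1}(W)$ is dense and open in $U$. Consequently, preimages of meager sets under $r$ are meager.

Let $\delta\in\operatorname{Act}_G(X)$ be generic. Suppose that $\beta=u\delta u^{-1}$ and $\beta'=v\delta v^{-1}$ lie in $U$ and that $u^{-1}C=v^{-1}C$. Then $vu^{-1}|_C$ conjugates $r(\beta)$ to $r(\beta')$. Since $X$ has only countably many clopen sets, $r([\delta]\cap U)$ is covered by countably many conjugacy classes.

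The set $[\delta]\cap U$ is nonmeager, so one of these classes, say $O$, is nonmeager. As a continuous image of $\operatorname{Homeo}(C)$, the set $O$ is analytic. Analytic sets have the Baire property [Ke, Theorem 21.6], so $O$ is comeager in some nonempty open set. By the zero–one law, $O$ is comeager in $\operatorname{Act}_H(C)$. ∎

## 5. Consequences

Two groups are *commensurable* if they have isomorphic subgroups of finite index.

**Corollary 1.** *If two finitely generated groups are commensurable and one has STRP, then so does the other.*

*Proof.* Descend to the common finite-index subgroup by Theorem B, and ascend by Theorem A. ∎

This answers the commensurability part of Doucha's question for finitely generated groups. We make no claim about general extensions or quotients with finite kernel, or about groups that are not finitely generated.

**Corollary 2** ([L], [X]). *Every finitely generated virtually free group, for example $\mathrm{SL}_2(\mathbb Z)$, has STRP.*

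*Proof.* Such a group has a finite-index free subgroup of finite rank $m\ge 0$. This subgroup has STRP, trivially if $m=0$ and by Kwiatkowska's theorem [Kw] otherwise. Apply Theorem A. ∎
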